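# Midpoint triangles and Stratonovich–Weyl products on Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical form of the standard Stratonovich–Weyl twisted product on Hermitian symmetric spaces. In the compact case we first obtain an exact formula for the operator kernel: it is the geodesic symmetry times a Toeplitz operator supported on the embedded noncompact dual. We then show that, outside a closed null set of triples, the integral trikernel is either exponentially small or has a complete WKB expansion. The phase is the symplectic area of the triangle with the given midpoints, as Weinstein proposed, and the leading amplitude is explicit. For the sphere this answers a question of Rios and Straume. In the noncompact case we prove the same formula for symbols of semiclassically bounded frequency. For spin systems we also prove that the eigenvalues of the operator kernel alternate in sign and decrease in modulus.

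## 1 Introduction

In the work of von Neumann and Groenewold, the product of two Weyl symbols on affine phase space is an integral against an oscillatory function of three points. Its phase is the area of the triangle that has these points as midpoints of its sides. In 1994 Weinstein [We] proposed that invariant products on symmetric symplectic spaces, in particular on Hermitian symmetric spaces of noncompact type, should have kernels of the same form, with a suitable amplitude.

This proposal has since been approached from several sides. Rios and Tuynman [RT] derived a candidate from geometric quantization, leaving its algebraic and analytic properties open. Karasev [Ka] constructed semiclassical approximations to product kernels from an affine connection. Exact products were found by Bieliavsky [B1] for solvable symmetric spaces, and by Bieliavsky, Detournay and Spindel [BDS] for the hyperbolic plane. For general Hermitian symmetric spaces of noncompact type, the recent notes [B2] list the determination of the amplitude as open.

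Meanwhile, a distinguished exact product had long been available. It is induced by the unitary part of Berezin's symbol map, known as the standard Stratonovich–Weyl correspondence [VG, FGV, ØZ]. Its operator kernel is defined spectrally, with no reference to geodesics. For spin systems, Weigert [Wei] showed that this kernel contracts to the parity operator near a point. Rios and Straume [RS] studied the resulting product on the sphere in detail. They observed that no simple midpoint formula holds for finite spin and left open whether one holds asymptotically. Their own asymptotic results concern spherical harmonics of fixed degree, whereas the trikernel involves all degrees at once.

Here we answer this question for every Hermitian symmetric space of compact type. If $n$ is the quantum number and $d$ the complex dimension, the trikernel satisfies

$$\Lambda_n(x_1,x_2,x_3)=e^{in\Theta}\left(\frac{8^d\sqrt{J_1J_2J_3}}{\det_{\mathbb C}(1+\mathrm{Hol}^{-1})}+O(1/n)\right).$$

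In this formula $\Theta$ and $\mathrm{Hol}$ are the symplectic area and the holonomy of the triangle with midpoints $x_i$, and $J_i$ is a Jacobi determinant of its $i$-th side. When there is no such triangle, $\Lambda_n$ is exponentially small. The key observation is that the operator kernel of the compact space is an integral over the *noncompact* dual group, acting in a finite-dimensional representation.

The paper is organized as follows. Section 2 collects the classical facts that we use. Section 3 proves the exact formula for the operator kernel, and Section 4 deduces the midpoint formula. Section 5 makes both explicit for spin systems and proves the pattern of eigenvalues observed numerically in [DDMM]. Section 6 treats spaces of noncompact type. Some computations are deferred to the Appendix.

## 2 Preliminaries

Until Section 6, $M=U/K$ is an irreducible Hermitian symmetric space of compact type, with $U$ simply connected. All our constructions factorize over products, so irreducibility is no restriction. Constants $C,\varepsilon>0$ may change from line to line and never depend on $n$.

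### 2.1 Hermitian symmetric spaces

We refer to [H1, Wo] for this subsection. Let $d$ be the complex dimension of $M$, $r$ its rank, $o$ the base point, and $s_x$ the geodesic symmetry at $x$. Let $G\subset U_{\mathbb C}$ be the noncompact dual group, with Lie algebra $\mathfrak k\oplus\mathfrak p$.

A maximal abelian subspace $\mathfrak a\subset\mathfrak p$ has coordinates $\tau=(\tau_1,\dots,\tau_r)$ in which the positive restricted roots $\alpha$ are

$$\tau_k,\qquad \tau_k/2,\qquad (\tau_i\pm\tau_k)/2\quad(i<k),$$

with multiplicities $m_\alpha=1,\ 2b,\ a$ respectively. The Weyl group acts by signed permutations. The half sum $\rho$ of the positive roots and the genus $p$ satisfy

$$\rho_k=\tfrac12\big(1+b+a(r-k)\big),\qquad p=2+b+a(r-1),\qquad 0<\rho_k\le \tfrac{p-1}2 .$$

The space $M$ contains a totally geodesic product of $r$ unit spheres. Let $v(\theta)$ be its point with colatitudes $\theta_1,\dots,\theta_r$ along fixed meridians. Up to the action of $K$, every geodesic from $o$ is $t\mapsto v(t\theta)$. It is minimizing on $[0,1]$ exactly when all $|\theta_k|\le\pi$.

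The orbit $D_o=G\,o$ is an open copy of $G/K$ in $M$, and

$$e^\tau o=v(\theta),\qquad \cos\theta_k=1/\cosh\tau_k .$$

Thus $D_o$ is given by the conditions $|\theta_k|<\pi/2$. For $u\in U$ we put $D_{uo}=uD_o$. On the sphere, $D_x$ is the hemisphere centred at $x$. In general, *$x$ is the midpoint of a minimizing geodesic from $v$ to $s_xv$ if and only if $v\in\overline{D_x}$*.

Let $c$ be the $K$-invariant function on $D_o$ with

$$c(e^\tau o)=c(\tau)=\prod_k\cosh\tau_k .$$

For $v=\exp_xX\in\overline{D_x}$, with $X$ minimal, let $R_X=R(\cdot,X)X$ be the Jacobi operator and put

$$J(x,v)=\det\cos\sqrt{R_X},\qquad\text{so that}\qquad J(o,v(\theta))=\prod_{\alpha>0}\cos^{m_\alpha}\alpha(\theta).$$

### 2.2 The standard Stratonovich–Weyl correspondence

Let $(\pi,\mathcal H_n)$ be the irreducible representation of $U$ whose highest weight is $n$ times the fundamental weight attached to $M$. We extend it holomorphically to $U_{\mathbb C}$. Hermitian products are conjugate linear in the first variable.

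Each $x\in M$ determines a unit coherent vector $e_x$, up to phase, with projector $\Pi_x$. It is the $n$-th tensor power of the corresponding vector for $n=1$. We use the complex structure for which $x\mapsto\mathbb Ce_x$ is holomorphic, and the Kähler form $\omega$ defined by $n\omega=-i\operatorname{tr}(\Pi\,d\Pi\wedge d\Pi)$. On $S^2$, $\omega$ is half the area form.

Let $S_x$ be the unitary involution that implements $s_x$ and fixes $e_x$. Restriction to the product of spheres gives, for $v=v(\theta)$ and $g\in G$,

$$|\langle e_o,e_v\rangle|=\prod_k|\cos(\theta_k/2)|^n,\qquad \langle e_v,S_oe_v\rangle=\prod_k\cos^n\theta_k,\qquad \|\pi(g)e_o\|^2=c(go)^n. \tag{2.1}$$

In particular, $\langle e_x,e_y\rangle=0$ exactly when $y$ lies in the cut locus of $x$.

Let $d_nx$ be the invariant measure with $\int\Pi_x\,d_nx=I$. It equals $(n/2\pi)^d(1+O(1/n))\,\omega^d/d!$, and its mass $N_n=\dim\mathcal H_n$ is a polynomial in $n$. If $d\mu$ is the $G$-invariant measure on $D_o$, then

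$$d_nv=\mathrm{const}\cdot N_n\,c(v)^{-p}\,d\mu(v). \tag{2.2}$$

The Toeplitz operator of a function $f$ and the Berezin symbol of an operator $Q$ are

$$T(f)=\int f(x)\Pi_x\,d_nx,\qquad \sigma_Q(x)=\operatorname{tr}(Q\Pi_x).$$

Set $\kappa=n+(p+1)/2$ and

$$F(\zeta)=\frac{\big(\Gamma(\kappa+\zeta)\Gamma(\kappa-\zeta)\big)^{1/2}}{\Gamma(\kappa)},\qquad|\operatorname{Re}\zeta|<\kappa,$$

with the branch that is positive for real $\zeta$. We shall use the following theorem of Zhang [Zh]. One has

$$\operatorname{End}\mathcal H_n=\bigoplus_{n\ge m_1\ge\dots\ge m_r\ge0}V_{\mathbf m},$$

where $V_{\mathbf m}$ is the spherical representation with highest restricted weight $\mathbf m$. For $Q\in V_{\mathbf m}$ one has $\|\sigma_Q\|_{L^2(d_nx)}=b_{\mathbf m}\|Q\|_{HS}$, where

$$\frac1{b_{\mathbf m}}=\prod_{k=1}^r\frac{F(m_k+\rho_k)}{F(\rho_k)}. \tag{2.3}$$

For the sphere, these are the characteristic numbers $b^n_l$ of [RS].

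**Definition 2.1.** The *standard Stratonovich–Weyl correspondence* is the isometry $Q\mapsto W_Q$ given by $W_Q=\sigma_Q/b_{\mathbf m}$ on $V_{\mathbf m}$. Thus $W_Q(x)=\operatorname{tr}(Q\,\mathcal K_n(x))$, with *operator kernel*

$$\mathcal K_n(x)=\sum_{\mathbf m}b_{\mathbf m}^{-1}\,\Pi_x^{\mathbf m},$$

where $\Pi_x^{\mathbf m}$ is the component of $\Pi_x$ in $V_{\mathbf m}$.

The twisted product $W_Q\star W_{Q'}=W_{QQ'}$ is then given by

$$f_1\star f_2(x_3)=\iint f_1(x_1)f_2(x_2)\,\Lambda_n(x_1,x_2,x_3)\,d_nx_1\,d_nx_2,$$

with *trikernel* $\Lambda_n=\operatorname{tr}\big(\mathcal K_n(x_1)\mathcal K_n(x_2)\mathcal K_n(x_3)\big)$.

### 2.3 The Abel transform

Let $\mathcal N$ be the nilpotent Iwasawa subgroup of $G$, and let $\varphi_\zeta$ be the spherical functions on $D_o$, with $\varphi_\rho=1$. For a $K$-invariant function $f$ on $D_o$ put

$$\mathcal Af(\tau)=e^{-\langle\rho,\tau\rangle}\int_{\mathcal N}f(ye^\tau o)\,dy .$$

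We write $|u|_\ell$ for the pointwise sum of the moduli of the derivatives of $u$ of order at most $\ell$. We use the following facts [H2, A1].

**(A1)** With suitably normalized measures, $\int f\varphi_\zeta\,d\mu=\int_{\mathfrak a}\mathcal Af(\tau)e^{\langle\zeta,\tau\rangle}d\tau$ for real $\zeta$, if the left side converges absolutely. The normalized matrix coefficient of the $K$-fixed vector of $V_{\mathbf m}$, restricted to $G$, is $\varphi_{\mathbf m+\rho}$.

**(A2)** $\mathcal A$ maps the $K$-invariant Harish-Chandra Schwartz functions bijectively onto the Weyl-invariant Schwartz functions on $\mathfrak a$. By the inversion formula and the polynomial growth of the Plancherel density, there is an $\ell$ such that
$$|f(e^\tau o)|\le C\varphi_0(\tau)\int_{\mathfrak a}|\mathcal Af|_\ell .$$
On the positive chamber, $\varphi_0(\tau)\le C(1+|\tau|)^Ce^{-\langle\rho,\tau\rangle}$.

**(A3)** If $\mathcal Af$ is supported in a compact convex Weyl-invariant set $B$, then $f$ is supported in $Ke^Bo$. See [A1, A2]; this is the Paley–Wiener argument of [H2, Ch. IV, §7], with the support function of $B$ in place of the norm.

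**(A4)** Every smooth Weyl-invariant function on $\mathfrak a$ extends to a smooth $K$-invariant function on $D_o$ [Da].

## 3 The operator kernel via the noncompact dual

In this section we compute $\mathcal K_n$ exactly. Formula (2.3) makes sense for complex $\mathbf m$, so we may read it as a spherical transform on $G/K$.

**Definition 3.1.** Put $\gamma(t)=\frac1{2\pi}\int_{\mathbb R}F(i\lambda)e^{-i\lambda t}d\lambda$. Let $\beta_n$ be the $K$-invariant function on $D_o$ with

$$\mathcal A\beta_n(\tau)=\prod_k\frac{\gamma(\tau_k)}{F(\rho_k)} .$$

The *weight* $w_n$ is the $U$-invariant function on $M\times M$ such that $w_n(o,\cdot)$ vanishes outside $D_o$ and, on $D_o$,

$$w_n(o,v)\,d_nv=\beta_n(v)\,c(v)^n\,d\mu(v).$$

**Theorem 3.2.** *For every $n\ge1$ and $x\in M$,*

$$\mathcal K_n(x)=T\big(w_n(x,\cdot)\big)\,S_x . \tag{3.1}$$

*Moreover:*

*(i) $w_n(x,\cdot)$ vanishes outside $D_x$, and $\int|w_n(x,v)|\,d_nv\le Cn^C$.*

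*(ii) Uniformly on compact subsets of $\{(x,v):v\in D_x\}$, there is an asymptotic expansion $w_n\sim\sum_{l\ge0}n^{-l}w^{(l)}$ with smooth coefficients, and*

$$w^{(0)}=2^dJ^{1/2}.$$

The proof uses three lemmas. The first and third are proved in the Appendix.

**Lemma 3.3.** *The function $\gamma$ is real and even, and $\int\gamma(t)e^{\zeta t}dt=F(\zeta)$ for $|\zeta|\le\kappa-1$. Furthermore:*

*(i) For each $\ell$, one has $|\gamma|_\ell\le C\kappa^C(\cosh t)^{-\kappa+1/4}$ on $\mathbb R$.*

*(ii) In $C^\infty$ on compact sets, $\gamma(t)\cosh^\kappa t\sim(\kappa/2\pi)^{1/2}\sum_l\kappa^{-l}\gamma_l(t)$, with $\gamma_0=\cosh^{-1/2}$.*

The second lemma adapts a cutoff argument of Anker [A1].

**Lemma 3.4.** *Let $f$ and $\ell$ be as in (A2), and let $E_\tau=\{\tau':c(\tau')^\kappa\ge e^{-2}c(\tau)^\kappa\}$. Then*

$$|f(e^\tau o)|\le C\kappa^\ell\varphi_0(\tau)\int_{E_\tau}|\mathcal Af|_\ell .$$

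*Proof.* Take a smooth function $\chi$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\psi(\tau')=\chi(\kappa\log c(\tau')-\kappa\log c(\tau))$.

The function $\log c$ is convex, proper and Weyl-invariant. Hence $\psi\,\mathcal Af$ is supported in a compact convex Weyl-invariant set that does not contain $\tau$. By (A3), $f$ and $\mathcal A^{-1}((1-\psi)\mathcal Af)$ agree at $e^\tau o$.

All derivatives of $\log c$ of positive order are bounded, so $|\psi|_\ell\le C\kappa^\ell$. Since $1-\psi$ is supported in $E_\tau$, the claim follows from (A2). ∎

**Lemma 3.5.** *For every $K$-invariant $f\in C_c^\infty(D_o)$ there is an expansion in $C^\infty(\mathfrak a)$,*

$$c^\kappa\,\mathcal A(fc^{-\kappa})\sim\kappa^{r/2-d}\sum_{l\ge0}\kappa^{-l}L_lf .$$

*Each $L_lf$ is smooth and Weyl-invariant, and its value at $\tau$ depends only on the germ of $f$ at $e^\tau o$. For a constant $C_0>0$,*

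$$L_0f(\tau)=C_0\,f(e^\tau o)\,c(\tau)^{(p-2)/2}\,J(o,e^\tau o)^{-1/2}.$$

### 3.1 The exact formula

By Lemma 3.3(i) and (A2), $\beta_n$ is well defined, and $|\mathcal A\beta_n|_\ell\le C\kappa^Cc^{-\kappa+1/4}$. For $\tau'\in E_\tau$,

$$c(\tau')^{-\kappa+1/4}\le e^2\,c(\tau)^{-\kappa+1/2}\,c(\tau')^{-1/4},$$

and $c^{-1/4}$ is integrable on $\mathfrak a$. Lemma 3.4 therefore gives

$$|\beta_n(e^\tau o)|\le Cn^C\varphi_0(\tau)\,c(\tau)^{-\kappa+1/2}.$$

The radial density of $d\mu$ is at most $Ce^{2\langle\rho,\tau\rangle}$ on the positive chamber. Since $n-\kappa+\frac12=-\frac p2$ and $\rho_k-\frac p2\le-\frac12$, we obtain

$$\int|\beta_n|\,c^n\,d\mu\le Cn^C. \tag{3.2}$$

This proves part (i) of Theorem 3.2.

Now let $g\in G$ and $v=go$. Since $S_o$ implements the Cartan involution, $\pi(g^{-1})^*=S_o\pi(g)S_o$. Together with (2.1), this gives

$$\pi(g)\Pi_o\pi(g)^{-1}=c(v)^n\,\Pi_vS_o .$$

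Consequently

$$T(w_n(o,\cdot))\,S_o=\int_{G/K}\beta_n(go)\,\pi(g)\Pi_o\pi(g)^{-1}\,d\mu ,$$

and the integral converges absolutely by (3.2).

The operator $\Pi_o^{\mathbf m}$ spans the $K$-fixed line of $V_{\mathbf m}$. Averaging it against the $K$-invariant function $\beta_n$ therefore multiplies it by $\int\beta_n\varphi_{\mathbf m+\rho}\,d\mu$. Since $0<m_k+\rho_k\le\kappa-1$, we may apply (A1) and Lemma 3.3:

$$\int\beta_n\varphi_{\mathbf m+\rho}\,d\mu=\prod_k\frac{F(m_k+\rho_k)}{F(\rho_k)}=\frac1{b_{\mathbf m}} .$$

Summing over $\mathbf m$ proves (3.1) at $o$. Equivariance proves it everywhere.

### 3.2 Asymptotics of the weight

By Lemma 3.3(ii) and Stirling's series for $F(\rho_k)$,

$$c^\kappa\mathcal A\beta_n\sim\kappa^{r/2}\sum_l\kappa^{-l}u_l ,$$

where the $u_l$ are smooth and Weyl-invariant, and $u_0$ is a positive multiple of $c^{-1/2}$. The operator $L_0$ is restriction to $\mathfrak a$ followed by multiplication by a positive smooth function. Using (A4), we can thus solve the equations $\sum_{i+k=l}L_if_k=u_l$ recursively for smooth $K$-invariant functions $f_k$ on $D_o$. The first of them is

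$$f_0=\mathrm{const}\cdot c^{-(p-1)/2}J^{1/2}.$$

Fix $R>1$ and an order $L$. Take a $K$-invariant $\chi\in C_c^\infty(D_o)$ equal to $1$ near $\{c\le2R\}$, and set

$$\varrho=\beta_n-\kappa^d\chi\,c^{-\kappa}\sum_{l<L}\kappa^{-l}f_l .$$

By Lemmas 3.3 and 3.5,

$$|\mathcal A\varrho|_\ell\le C\kappa^{r/2+\ell-L}c^{-\kappa}\ \text{ on }\{c\le2R\},\qquad |\mathcal A\varrho|_\ell\le C\kappa^Cc^{-\kappa+1/4}\ \text{ everywhere}.$$

For $c(\tau)\le R$, apply Lemma 3.4 and split $E_\tau$ along $\{c=2R\}$. This gives

$$|\varrho(e^\tau o)|\le C\big(\kappa^{r/2+2\ell-L}+\kappa^C2^{-\kappa}\big)\,c(\tau)^{-\kappa}.$$

As $L$ is arbitrary, $c^\kappa\beta_n\sim\kappa^d\sum_l\kappa^{-l}f_l$ uniformly on compact sets.

By (2.2), $w_n=\mathrm{const}\cdot N_n^{-1}c^{\kappa+(p-1)/2}\beta_n$. This proves the expansion in (ii), with $w^{(0)}$ a constant multiple of $J^{1/2}$.

To find the constant, we compare the two identities

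$$1=\operatorname{tr}\mathcal K_n(o)=\int w_n(o,v)\prod_k\cos^n\theta_k\,d_nv,\qquad 1=\operatorname{tr}\Pi_o=\int\prod_k\cos^{2n}(\theta_k/2)\,d_nv .$$

By (i), both integrals localize at $o$. There the Gaussian factors are $e^{-n|\theta|^2/2}$ and $e^{-n|\theta|^2/4}$, in $2d$ real dimensions. Hence $w^{(0)}(o,o)=2^d$, and Theorem 3.2 is proved. ∎

## 4 Integral trikernels and midpoint triangles

We now insert the exact kernel into the trikernel. Indices $i$ are taken modulo $3$.

**Definition 4.1.** A *triangle with midpoints* $\mathbf x=(x_1,x_2,x_3)$ is a triple $(v_1,v_2,v_3)$ such that

$$v_i\in\overline{D_{x_i}},\qquad v_{i+1}=s_{x_i}v_i .$$

Its $i$-th side is the minimizing geodesic from $v_i$ to $v_{i+1}$ with midpoint $x_i$. We write $J_i=J(x_i,v_i)$. We let $\mathrm{Hol}$ be the Levi-Civita holonomy of the loop $v_1v_2v_3v_1$, and $\Theta\in\mathbb R/2\pi\mathbb Z$ the integral of $\omega$ over a surface bounded by this loop.

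The triangle, and likewise $\mathbf x$, is *regular* if $v_i\in D_{x_i}$ for all $i$ and $-1$ is not an eigenvalue of $\mathrm{Hol}$. The triple $\mathbf x$ is *forbidden* if no triangle has these midpoints.

**Lemma 4.2.** *Consider a triangle with midpoints $\mathbf x$. Write $S_i=S_{x_i}$ and $g=s_{x_1}s_{x_2}s_{x_3}$.*

*(i) $S_1S_2S_3e_{v_1}=e^{in\Theta}e_{v_1}$, and $dg_{v_1}=-\mathrm{Hol}^{-1}$.*

*(ii) If the triangle is regular, it is the only triangle with midpoints $\mathbf x$.*

*(iii) Regular triples form an open set. On it the vertices depend smoothly on the midpoints, with Jacobian*

$$\left|\frac{\partial(v_1,v_2,v_3)}{\partial(x_1,x_2,x_3)}\right|=\frac{64^dJ_1J_2J_3}{|\det_{\mathbb C}(1+\mathrm{Hol}^{-1})|^2}.$$

*Proof.* (i) Along a geodesic through $x$, transvections realize parallel transport both in $TM$ and in the bundle of lines $\mathbb Ce_v$. Conjugation by $s_x$ inverts these transvections. Also $S_xe_x=e_x$ and $ds_x=-1$ at $x$. Thus $S_x$ and $-ds_x$ act as parallel transport from $v$ to $s_xv$. The composite $g$ traverses the loop backwards, and the line bundle has curvature $in\omega$. This gives both formulas.

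(ii) Let $v'$ be the first vertex of another triangle, and take $x_1=o$. Write $v_1=g'o$ with $g'\in G$. The group $G$ is stable under adjoints and preserves $\overline{D_o}$, which misses the cut locus of $o$. Hence

$$\langle\pi(g')e_o,e_{v'}\rangle=\langle e_o,\pi(g')^*e_{v'}\rangle\ne0 .$$

So $v_1$ and $v'$ are joined by a unique minimizing geodesic, which $g$ fixes pointwise. Since $1$ is not an eigenvalue of $dg_{v_1}$, we get $v'=v_1$.

(iii) Differentiate $v_{i+1}=s_{x_i}v_i$. Moving $x_i$ by $\delta x_i$ composes $s_{x_i}$ with the infinitesimal transvection $2\delta x_i$. The Jacobi equation then gives, up to parallel transport,

$$\delta v_{i+1}-ds_{x_i}\delta v_i=2\cos\sqrt{R_{X_i}}\;\delta x_i,\qquad X_i=\exp_{x_i}^{-1}v_i . \tag{4.1}$$

The three left sides define a linear map of $(\delta v_i)$ whose determinant has modulus $|\det_{\mathbb R}(1-dg)|=|\det_{\mathbb C}(1+\mathrm{Hol}^{-1})|^2$. The implicit function theorem finishes the proof. ∎

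**Theorem 4.3.** *Let $M$ be a Hermitian symmetric space of compact type.*

*(i) Uniformly on compact sets of regular triples,*

$$\Lambda_n(\mathbf x)\sim e^{in\Theta(\mathbf x)}\sum_{l\ge0}n^{-l}A_l(\mathbf x),\qquad A_0=\frac{8^d\sqrt{J_1J_2J_3}}{\det_{\mathbb C}(1+\mathrm{Hol}^{-1})},$$

*with smooth coefficients $A_l$.*

*(ii) On each compact set of forbidden triples, $|\Lambda_n|\le Ce^{-\varepsilon n}$.*

*(iii) The triples that are neither regular nor forbidden form a closed set of measure zero.*

*Proof.* By (3.1),

$$\Lambda_n(\mathbf x)=\iiint Z^n\prod_{i=1}^3w_n(x_i,v_i)\,d_nv_i,\qquad Z^n=\prod_{i=1}^3\langle e_{v_i},S_ie_{v_{i+1}}\rangle . \tag{4.2}$$

Here $Z$ is smooth and independent of $n$, and $|Z|\le1$. On the compact set $\prod_i\overline{D_{x_i}}$, which contains the support of the integrand, $|Z|=1$ exactly at the triangles with midpoints $\mathbf x$. Together with the bound in Theorem 3.2(i), this proves (ii).

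If $\mathbf x$ is regular, the same argument and Lemma 4.2(ii) localize (4.2) near its triangle, with an exponentially small error. There we may replace the weights by their expansions.

Change the integration variables to $v_1$, $s_{x_1}v_2$ and $s_{x_1}s_{x_2}v_3$. All three lie near the first vertex, and we denote their Harish-Chandra coordinates centred at that vertex by $z_1,z_2,z_3$. In these coordinates:

- the holomorphic coherent vectors $\hat e_z$ satisfy $\langle\hat e_z,\hat e_{z'}\rangle=\exp n\big(\langle z,z'\rangle+O(|z|^4+|z'|^4)\big)$;
- the measure is $(n/\pi)^d(1+O(1/n)+O(|z|^2))\,dz$;
- by Lemma 4.2(i), $S_1S_2S_3\hat e_z=e^{in\Theta}\hat e_{Yz}$, with $Y=-\mathrm{Hol}^{-1}$.

Therefore

$$\log Z=i\Theta+\langle z_1,z_2\rangle+\langle z_2,z_3\rangle+\langle z_3,Yz_1\rangle-\sum_i|z_i|^2+O(|z|^4).$$

The real part of the quadratic term is

$$-\tfrac12\big(|z_1-z_2|^2+|z_2-z_3|^2+|z_3-Yz_1|^2\big).$$

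It is negative definite because $1$ is not an eigenvalue of $Y$. The stationary phase theorem [Hö, Thm. 7.7.5] now gives a complete expansion, uniformly in $\mathbf x$.

For the leading term, the Gaussian reproducing formula integrates out $z_2$ and $z_3$. What remains is

$$(n/\pi)^d\int e^{n(\langle z,Yz\rangle-|z|^2)}dz=\frac1{\det_{\mathbb C}(1-Y)} . \tag{4.3}$$

Multiplying by $\prod_iw^{(0)}(x_i,v_i)=8^d\sqrt{J_1J_2J_3}$ proves (i). Part (iii) is a dimension count, given in the Appendix. ∎

**Remark 4.4.** By Lemma 4.2(iii), $|A_0|$ is the square root of the Jacobian of the map from midpoints to vertices. The amplitude proposed in [RT] is this Jacobian itself. The factor (4.3) is the familiar one from the holomorphic Lefschetz formula.

## 5 The case of spin systems

Let $M=S^2$ and $n=2j$. Both theorems now become completely explicit.

First, Mehler–Fock inversion turns Definition 3.1 into the following formula. For $u=1/(x\cdot v)\ge1$,

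$$w_n(x,v)=\frac{2u^{n+2}}{(n+1)\sqrt{n!\,(n+1)!}}\int_0^\infty\big|\Gamma(n+\tfrac32+i\lambda)\big|\,P_{-1/2+i\lambda}(u)\,\lambda\tanh(\pi\lambda)\,d\lambda ,$$

where $P_{-1/2+i\lambda}$ is the Legendre function. Thus $w_n$ tends to $2\sqrt{x\cdot v}$ on the hemisphere centred at $x$, and it vanishes on the other hemisphere.

Next, the Stratonovich trikernel of [RS] is $\mathbb L_1^j=\big(\frac{n+1}{4\pi}\big)^2\Lambda_n$. Put $\delta=\det(x_1,x_2,x_3)$.

**Corollary 5.1.** *If $x_1\cdot x_2$, $x_2\cdot x_3$ and $x_3\cdot x_1$ all have the same sign $\eta=\pm1$, then*

$$\Lambda_n=\frac{4\eta\sqrt{|(x_1\cdot x_2)(x_2\cdot x_3)(x_3\cdot x_1)|}}{(1-\delta^2)^{5/4}}\,\big(\eta\sqrt{1-\delta^2}+i\delta\big)^{n+1}\big(1+O(1/n)\big).$$

*If two of these scalar products have opposite signs, then $\Lambda_n$ is exponentially small.*

*Proof.* For $n=1$ we have $S_x=x\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the vector of Pauli matrices. So $S_1S_2S_3=i\delta+y\cdot\boldsymbol\sigma$, with

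$$y=(x_2\cdot x_3)x_1-(x_3\cdot x_1)x_2+(x_1\cdot x_2)x_3,\qquad |y|^2=1-\delta^2 .$$

In both cases of the statement $y\ne0$. The fixed points of $g$ are $v_1=\epsilon y/|y|$, with $\epsilon=\pm1$ and eigenvalue $e^{i\Theta}=\epsilon|y|+i\delta$.

By cyclic symmetry, $x_i\cdot v_i=\epsilon\,(x_{i+1}\cdot x_{i+2})/|y|$. Hence no triangle exists in the second case, while in the first we must take $\epsilon=\eta$. Then $J_i=x_i\cdot v_i$. Finally, $Y$ is the quotient of the two eigenvalues of $S_1S_2S_3$, so $1-Y=2\eta|y|e^{-i\Theta}$. Now apply Theorem 4.3. ∎

Our last result for spin systems holds for every finite $j$. Its sign and monotonicity statements were observed numerically by Denis, Davis, Mann and Martin [DDMM], who use them as an assumption.

**Theorem 5.2.** *Let $\Delta_i$ be the eigenvalue of $\mathcal K_n(o)$ on $|j,j-i\rangle$. Then*

$$2>\Delta_0>-\Delta_1>\Delta_2>\dots>(-1)^n\Delta_n>0 .$$

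*For fixed $i$, $\Delta_i\to2(-1)^i$ as $n\to\infty$. Consequently $|W_Q|<2$ for every spin density operator $Q$, and the constant $2$ is sharp.*

The proof is given in the Appendix.

## 6 Spaces of noncompact type

We now turn to Weinstein's original setting, $M=G/K$. Here there is no finite-dimensional representation to integrate over, and we correct the symmetries by an amplitude until the resulting quantization becomes isometric. Symmetries were used as quantizers in [AU], and corrections of this kind appear for solvable groups in [BG].

For large $n\in\mathbb N$, let $\mathcal H_n$ be the weighted Bergman space with parameter $n$. Define $e_x$, $S_x$, $\omega$, $d_nx$ and $T$ as before. Now

$$|\langle e_o,e_{e^\tau o}\rangle|=\prod_k\cosh^{-n}(\tau_k/2),\qquad J(o,e^\tau o)=\prod_{\alpha>0}\cosh^{m_\alpha}\alpha(\tau).$$

Definition 4.1 applies with $D_x=M$. Lemma 4.2 still holds, since geodesics between two points are unique.

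The map $T$ sends $L^2(d_nx)$ onto a dense subspace of the Hilbert–Schmidt operators. The operator $T^*T$ is a spherical multiplier $b(\lambda)^2$, with $b$ continuous and positive [UU]. Hence $T=\mathrm{Op}\circ b$ with $\mathrm{Op}$ unitary. The standard twisted product on $L^2$ is defined by $\mathrm{Op}(f_1\star f_2)=\mathrm{Op}(f_1)\mathrm{Op}(f_2)$. It is associative and $G$-invariant.

For a real $G$-invariant function $w$ on $M\times M$ with $w(o,\cdot)\in C_c^\infty$, put

$$\Omega_w(x)=T(w(x,\cdot))S_x,\qquad \Lambda^w_n=\operatorname{tr}\big(\Omega_w(x_1)\Omega_w(x_2)\Omega_w(x_3)\big).$$

**Theorem 6.1.** *There are smooth real $G$-invariant functions $w^{(l)}$, with $w^{(0)}=2^dJ^{1/2}$, that have the following property. Let $R>0$. Let $\chi$ be a real $G$-invariant cutoff, with $\chi(o,\cdot)\in C_c^\infty$ equal to $1$ near $\{e^\tau o:|\sinh\tau|\le R\}$. Let $w\sim\chi\sum_ln^{-l}w^{(l)}$ in $C^\infty$, with $w$ real, invariant and supported in $\operatorname{supp}\chi$.*

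*(i) If the Fourier–Helgason transforms of $f_1,f_2,f_3\in L^2$ are supported in $\{|\lambda|\le Rn\}$, then*

$$\int(f_1\star f_2)f_3\,d_nx=\iiint\Lambda_n^w\prod_if_i(x_i)\,d_nx_i+O(n^{-\infty})\prod_i\|f_i\| .$$

*(ii) $\Lambda^w_n$ satisfies Theorem 4.3(ii). It satisfies Theorem 4.3(i) at all regular triples such that $\chi=1$ near each $(x_i,v_i)$, with coefficients $A_l$ independent of $R$ and $\chi$.*

*Proof.* The proof of Theorem 4.3(i),(ii) used only the support, the integral bound and the expansion of the weight. It therefore gives (ii).

For (i), put $\mathrm{Op}_w(f)=\int f(x)\Omega_w(x)\,d_nx$. It suffices to choose the $w^{(l)}$ so that $\|\mathrm{Op}_w(f)-\mathrm{Op}(f)\|_{HS}=O(n^{-\infty})\|f\|$ for the functions $f$ in question.

*Step 1: reduction to a multiplier.* The operators $\Omega_w(x)$ are self-adjoint. The functions

$$x\mapsto\operatorname{tr}(\Omega_w(x)\Omega_{w'}(o)),\qquad x\mapsto\operatorname{tr}(\Pi_x\Omega_w(o))$$

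are real and $K$-invariant. They are $O(e^{-\varepsilon n\,\mathrm{dist}(o,x)})$ outside a fixed compact set, hence integrable for large $n$.

It follows that $\mathrm{Op}_w$ is bounded. The operator $\mathrm{Op}^{-1}\mathrm{Op}_w$ commutes with $G$, so it is a spherical multiplier $\psi_w(\lambda)$. The spherical transforms of the two functions above are $\psi_w\psi_{w'}$ and $b\psi_w$, respectively. In particular, $\psi_w$ is real and continuous. We must arrange that $\psi_w=1+O(n^{-\infty})$ for $|\lambda|\le Rn$.

*Step 2: stationary phase.* Let $H:M\to\mathfrak a$ be the Iwasawa projection. Write $x=e^Xo$ with $X\in\mathfrak p$, so that $S_xS_o=\pi(e^{2X})$. Then $\psi_w(nu)\psi_{w'}(nu)$ equals

$$\iiint w(x,v)\,w'(o,v')\,\langle e_v,\pi(e^{2X})e_{v'}\rangle\langle e_{v'},e_v\rangle\,e^{\langle inu+\rho,H(x)\rangle}\,d_nx\,d_nv\,d_nv' .$$

Up to an exponentially small error, the integral localizes near the set $\{X=0,\ v'=v\}$.

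Define the moment map by $\langle e_v,d\pi(X)e_v\rangle=in\mu_X(v)$. On the set just named, the phase is stationary exactly when

$$2\mu_X(v)+\langle u,X\rangle=0\qquad\text{for all }X\in\mathfrak p .$$

The $K$-equivariant map $v\mapsto2\mu(v)|_{\mathfrak p}$ sends $e^\tau o$ to $\sinh\tau$, turned through a right angle by the centre of $K$. It is a diffeomorphism onto $\mathfrak p$. So there is a unique critical point $v_u$. It is smooth in $u$ and lies in $Ke^\tau o$, where $\sinh\tau=u$.

Use local variables $(X,v,z)$ with $z=v'-v$. At $X=0$ the oscillatory factor is $|\langle e_v,e_{v'}\rangle|^2$. Hence the $vv$ and $vz$ blocks of the Hessian vanish, and the $zz$ block is negative definite. The $Xv$ block is $2i\,d\mu$. By the Jacobi equation, as in (4.1), its determinant has modulus $4^dJ(o,v_u)$ with respect to Liouville volumes.

The Hessian is therefore nondegenerate. The scaling $(X,\delta v)\mapsto(tX,\delta v/t)$, with $t\to0$, shows that its $XX$ and $Xz$ blocks do not affect the leading term. By [Hö, Thms. 7.7.1 and 7.7.5], uniformly for bounded $u$,

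$$\psi_w(nu)\psi_{w'}(nu)\sim\sum_ln^{-l}B_l(w,w')(u),\qquad B_0=\frac{ww'}{4^dJ}(o,v_u).$$

The $B_l$ are bidifferential expressions at $v_u$. They are smooth, real and Weyl-invariant in $u$.

*Step 3: choice of the weight.* Starting from $w^{(0)}=2^dJ^{1/2}$ and using (A4), solve the formal equation $\sum_ln^{-l}B_l(w,w)=1$ recursively for the $w^{(l)}$. For $w$ as in the statement, we then have $\psi_w^2=1+O(n^{-\infty})$ on the ball $|\lambda|\le Rn$.

By continuity, $\psi_w$ has constant sign on this ball. To find the sign, note that

$$b(0)\psi_w(0)=\iint w(o,v)\langle e_x,e_v\rangle\langle e_v,S_oe_x\rangle\varphi_0(x)\,d_nv\,d_nx .$$

The Gaussian computation (4.3), with $Y=-1$, shows that this tends to $2^{-d}w^{(0)}(o,o)=1$. So the sign is positive, and (i) follows. ∎

## 7 Conclusion

The standard Stratonovich–Weyl product is defined by symmetry, isometry and a choice of signs alone. Nonetheless, it reproduces the geometry of midpoint triangles at all semiclassical frequencies. In the compact case it also selects the triangles whose sides are minimizing, because its operator kernel is built from the dual domain $D_x$ only.

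Two questions are not settled here. We have not given uniform approximations across the null set of Theorem 4.3(iii). And in the noncompact case we have not proved pointwise asymptotics for the trikernel without a frequency cutoff.

## Appendix: further proofs

### A.1 A proof of Lemma 3.3

For $x>0$ one has $|\Gamma(x+i\lambda)|/\Gamma(x)=\prod_{l\ge0}(1+\lambda^2/(x+l)^2)^{-1/2}$. Hence, for real $|\xi|<\kappa$ and every integer $L\ge0$,

$$|F(\xi+i\lambda)|\le F(\xi)\big(1+\lambda^2/(3\kappa+L)^2\big)^{-(\kappa+L)/2}. \tag{A.1}$$

So $\gamma(t)=\frac1{2\pi i}\int_{\xi+i\mathbb R}F(\zeta)e^{-\zeta t}d\zeta$ for every such $\xi$. Since $F$ is even and real on $i\mathbb R$, so is $\gamma$ on $\mathbb R$.

Let $I(u)=\frac12[(1+u)\log(1+u)+(1-u)\log(1-u)]$. This function is convex, and

$$I(0)=0,\qquad I(\tanh t)-t\tanh t=-\log\cosh t .$$

By Stirling's formula, $F(\xi)\le C\kappa^{1/4}e^{\kappa I(\xi/\kappa)}$ for $|\xi|\le\kappa-\frac14$. For $\xi=(\kappa-\frac14)\tanh t$, convexity gives

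$$\kappa I(\xi/\kappa)-\xi t\le-(\kappa-\tfrac14)\log\cosh t .$$

Differentiating under the integral and using (A.1) with $L=\ell+2$ proves (i). The formula for $\int\gamma e^{\zeta t}dt$ then follows by Fourier inversion and analytic continuation.

For (ii), put $u=\tanh t$ and $\zeta=\kappa(u+is)$. By (A.1), only small $s$ contribute. For $z$ near $(-1,1)$, Stirling's series gives

$$F(\kappa z)\sim e^{\kappa I(z)}(1-z^2)^{-1/4}(1+O(1/\kappa)),$$

with a complete expansion in $1/\kappa$. The phase is $I(u+is)-I(u)-ist=-\frac12s^2\cosh^2t+O(s^3)$. Laplace's method, with the smooth parameter $t$, gives (ii). ∎

### A.2 A proof of Lemma 3.5

Give $G/K$ the invariant metric for which $\tau$ is an orthonormal coordinate, and put $\Phi=\log c$. Let $ye^\tau o\in Ke^{\tau'}o$. By Kostant's convexity theorem [H2], $\tau$ lies in the convex hull of the Weyl orbit of $\tau'$.

Since $\Phi$ is strictly convex on $\mathfrak a$, we get $\Phi(\tau')\ge\Phi(\tau)$, with equality only if $|\tau'|=|\tau|$. But $e^\tau o$ is the unique point of its horocycle closest to $o$. So $y\mapsto\Phi(ye^\tau o)$ has its unique minimum at $y=e$.

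At a regular $\tau$, the gradient of $\Phi$ is $\tanh\tau$. The Riemannian Hessian of $\Phi$ is diagonal in the root decomposition, with eigenvalue $\alpha(\tanh\tau)\coth\alpha(\tau)$ in the directions of the root $\alpha$. The second fundamental form of the horocycle adds $\alpha(\tanh\tau)$ to this eigenvalue. Along the horocycle, the Hessian therefore has eigenvalues

$$e^{\alpha(\tau)}q_\alpha,\qquad q_\alpha=\frac{\alpha(\tanh\tau)}{\sinh\alpha(\tau)},$$

with multiplicities $m_\alpha$. These extend to positive continuous functions on all of $\mathfrak a$. Hence Laplace's method applies with the smooth parameter $\tau$, in dimension $\dim\mathcal N=2d-r$.

The measure $dy$ is a constant multiple of $e^{2\langle\rho,\tau\rangle}$ times the Riemannian volume of the horocycle. The exponential factors thus cancel, and

$$L_0f=C_0\,f\prod_{\alpha>0}q_\alpha^{-m_\alpha/2}.$$

Finally, $\cos\theta_k=1/\cosh\tau_k$ gives

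$$q_{\tau_k}=\cos\theta_k,\qquad q_{\tau_k/2}=\frac{\cos(\theta_k/2)}{\sqrt{\cosh\tau_k}},$$

$$q_{(\tau_i+\tau_k)/2}\;q_{(\tau_i-\tau_k)/2}=\frac{\cos\frac{\theta_i+\theta_k}2\cos\frac{\theta_i-\theta_k}2}{\cosh\tau_i\cosh\tau_k}.$$

Therefore $\prod q_\alpha^{m_\alpha/2}=J^{1/2}c^{-(p-2)/2}$. The coefficients $L_lf$ are Weyl-invariant because $c^\kappa\mathcal A(fc^{-\kappa})$ is. ∎

### A.3 A proof of Theorem 4.3(iii)

Regular triples form an open set, and by compactness so do forbidden triples. So the remaining set is closed.

Consider first triangles with all $v_i\in D_{x_i}$. For these, the midpoints are smooth functions of the vertices. By (4.1), the non-regular ones are critical points of this map. Their midpoints form a null set by Sard's theorem.

For the other triangles, say that a pair $(x,v)$ with $v\in\overline{D_x}$ has *type* $k$ if exactly $k$ of its angles $|\theta_i|$ equal $\pi/2$. Put $\nu_k=k+ak(k-1)/2$. Counting roots gives two facts.

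- For fixed $v$, the points $x$ of type $k$ form a set of dimension $2d-\nu_k$.
- At such a point, $\cos\sqrt{R_X}$ has nullity $\nu_k$. By (4.1), so does the differential of $x\mapsto s_xv$. Hence, for fixed $v$ and $v'$, the points $x$ of type $k$ with $s_xv=v'$ form a set of dimension at most $\nu_k$.

All these sets are semialgebraic. Consider triangles with types $k_1,k_2,k_3$, not all zero, labelled cyclically so that $k_3$ is smallest. Choosing $v_1,x_1,x_2,x_3$ in turn, we see that they form a set of dimension at most

$$6d-\nu_{k_1}-\nu_{k_2}+\nu_{k_3}<6d .$$

So their midpoints also form a null set. ∎

### A.4 A proof of Theorem 5.2

Put $N=n+1$. Then $b_0=1$ and $b_l=b_{l-1}\sqrt{(N-l)/(N+l)}$, so that $b_N=0$. The Casimir operator $\mathbf C$ has eigenvalue $t=l(l+1)$ on $V_l$. On diagonal matrices it acts by

$$(\mathbf Cf)_i=i(N-i)(f_i-f_{i-1})+(i+1)(N-i-1)(f_i-f_{i+1}).$$

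After conjugation by the signs $(-1)^i$, this is an irreducible matrix with nonnegative entries. Consequently, if a power series $h$ has positive coefficients and converges at $n(n+1)$, then

$$(-1)^i\big(h(\mathbf C)\Pi_o\big)_i>0\qquad(0\le i\le n). \tag{A.2}$$

*Signs.* By (2.3), $\mathcal K_n(o)=h_1(\mathbf C)\Pi_o$, where

$$h_1(t)=\prod_{k\ge N}\Big(1-\frac t{k(k+1)}\Big)^{-1/2}.$$

So (A.2) gives $(-1)^i\Delta_i>0$.

*Monotonicity.* Write the Berezin symbol of a diagonal matrix $f$ as a polynomial $\sigma_f(z)$, with $z=\cos\theta$. Let $\mathsf B_0,\dots,\mathsf B_{n-1}$ be the Bernstein polynomials of degree $n-1$ in $(1-z)/2$. Then

$$\sigma_f'=\frac n2\sum_{i=1}^n(f_{i-1}-f_i)\mathsf B_{i-1},\qquad n\sigma_f-z\sigma_f'=\frac n2\sum_{i=1}^n(f_{i-1}+f_i)\mathsf B_{i-1}. \tag{A.3}$$

The symbol of $\mathcal K_n(o)$ is $\sigma=N^{-1}\sum_l(2l+1)b_lP_l$. The Legendre polynomials satisfy

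$$(2l+1)(nP_l-zP_l')=(N-l-1)P'_{l+1}-(N+l)P'_{l-1}.$$

Therefore $n\sigma-z\sigma'=N^{-1}\sum_l(2l+1)b_l\,h_2(l(l+1))\,P_l'$, where

$$h_2(l(l+1))=\frac1{\sqrt{N^2-l^2}+\sqrt{N^2-(l+1)^2}} .$$

Squaring the denominator shows that we may take

$$h_2(t)=(y(t)^2-1)^{-1/2},\qquad y(t)=\sqrt{N(N+1)-t}+\sqrt{N(N-1)-t}.$$

On $[0,n(n+1)]$, the function $y(0)-y(t)$ is a convergent power series with nonnegative coefficients, and $y\ge\sqrt{2N}>1$. Hence each of $(y\pm1)^{-1/2}$, and so also $h_2$, is such a series.

Let $f=(h_1h_2)(\mathbf C)\Pi_o$. We have shown that $\sigma_f'=n\sigma-z\sigma'$, so (A.3) gives

$$\Delta_{i-1}+\Delta_i=f_{i-1}-f_i .$$

By (A.2), the right side has sign $(-1)^{i-1}$. This means that $|\Delta_{i-1}|>|\Delta_i|$.

*The bound.* For $0<k\le N$ one has $(2N+k)^2(N-k)<(2N-k)^2(N+k)$, the difference being $2k^3$. Taking $k=l+1$ gives

$$(2l+1)b_l<(2N+l)b_l-(2N+l+1)b_{l+1}.$$

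Summing over $0\le l\le n$, we get $\Delta_0=\sigma(1)=N^{-1}\sum_l(2l+1)b_l<2$.

Finally, by (3.1), $(-1)^i\Delta_i$ is the average of $w_n(o,\cdot)$ against the probability measure $|\langle e_v|j,j-i\rangle|^2d_nv$. For fixed $i$, its density is exponentially small away from $o$. Theorem 3.2 then gives the limit $2$. ∎
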